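\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\fset}{fSet}
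\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\RatRan}{\mathbf{Maps}(X,Y)^{\mathrm{rat}}_{\Ran X}}

\begin{document}

\title{Contracting the space of rational maps by two homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gaitsgory's theorem on the homological contractibility
of the space of rational maps from a curve, in its original Ran space form.
The proof rests on two explicit homotopies: one takes unions of finite sets, and
the other is a straight line. It needs no dimension estimates, and no
representability or properness results for spaces of maps. Together with a
theorem of Banecki, it also yields Gaitsgory's conjecture on smooth rational targets.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The problem}

Fix an algebraically closed field $k$ of characteristic $0$, and a connected
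smooth projective curve $X$ over $k$, with function field $K$.

\sssec{}

To a scheme $Y$, Gaitsgory \cite{Ga} attaches a prestack $\RatRan$. It classifies
a non-empty finite set of points of $X$, together with a map to $Y$ from the
complement of this set. His main result, \cite[Theorem 1.8.2]{Ga}, is the following.

\begin{thm} \label{t:preview}
Let $Y$ be a connected affine scheme that is Zariski-locally isomorphic to open
subsets of $\BA^n$. Then $\RatRan$ is homologically contractible.
\end{thm}

The case of an algebraic group $G$ is what makes it possible to study D-modules on
$\Bun_G$ by means of the affine Grassmannian. Our purpose is to prove
Theorem \ref{t:preview} directly from the definitions. The only general facts
about homology that we use are the K\"unneth formula, homotopy invariance and
flat descent.

\ssec{The two homotopies}

Let $\Gen(Y)$ be the prestack of generically defined maps from $X$ to $Y$, in which
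the finite set is not recorded. Its set of $k$-points is $Y(K)$.

\sssec{}

The first homotopy shows that forgetting the finite set does not change homology.
The forgetful map is a flat covering. A point of its \v{C}ech nerve is one rational
map equipped with several finite sets, and we enlarge each of these sets to their
union. This is a homotopy whose parameter space is a power of the Ran space. It
makes the nerve homologically constant.

\sssec{}

The second homotopy treats $\Gen(U)$ for an open subset $U\subset \BA^n$. It is
\begin{equation} \label{e:line}
(t,f)\mapsto (1-t)\cdot f+t\cdot z^N\cdot v, \qquad t\in \BA^1.
\end{equation}
Here $v\in k^n$ is a general vector, and $z^N\in K$ has, at one fixed point of $X$,
a pole of higher order than $f$ does. For $t\neq 0$, the curve \eqref{e:line} runs
off to infinity in the direction $v$, so it cannot be contained in $\BA^n-U$.
Thus the entire line stays in $\Gen(U)$, with no exceptional values of $t$.
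A Zariski cover of $Y$ then finishes the proof.

\ssec{Relation to earlier work}

\sssec{}

The proof in \cite{Ga} has two substantial parts. One is a codimension estimate for
the locus of maps landing in $\BA^n-U$ (\emph{loc.\ cit.}, Sect.~3.4). It uses
representability of mapping spaces, Riemann--Roch, Noether normalization, the valuative
criterion and a bound on cohomological amplitude. Infinite codimension is also the
guiding idea of the $\ell$-adic treatment in \cite{Lu}. Formula \eqref{e:line} replaces
this part, as well as the separate calculation for $\BA^n$.

The other part compares maps to $U$ with maps to $Y$ that land in $U$ generically
(\cite[Sects.~3.5--3.6]{Ga}). It uses a Ran space of pairs of finite sets, the
theory of unital structures, ind-properness, base change and a stratification. Our
first homotopy replaces this part. In exchange, we apply descent to finite flat
covers as well as to Zariski ones.

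\sssec{}

Several ingredients below are not new. The prestack $\Gen(Y)$ goes back to Drinfeld.
Its comparison with the Ran version is due to Barlev \cite{Bar}, at the level of
categories of D-modules; we give a short direct proof of the homological statement,
which is all we need. The device of letting the Ran space act on a point through the
point's own finite set comes from \cite[Sects.~2.2--2.3]{Ga}, and the use of a Zariski
cover of the target comes from \cite[Sect.~3.3]{Ga}. The argument in the Appendix is
a variant of that of Beilinson and Drinfeld \cite[Proposition 4.3.3]{BD}. All of these
steps are proved here.

\sssec{}

There are other approaches to contractibility. Beraldo, Kazhdan and Schlank \cite{BKS}
treat $\Gen(\mathbb{P}^n)$ directly, by way of quasi-coherent sheaves. Elmanto's thesis
\cite{El}, which we cite from memory, proves motivic versions of the theorem, in part
through a moving lemma of Suslin. The idea of contracting a space along lines through a
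general point is familiar from that circle of ideas. What we add is the observation
that the order of a single pole provides such a point, uniformly in families.

Finally, Grantcharov's notes \cite{Gr} present a simple proof due to Drinfeld,
announced in their abstract for a semisimple group as target. Only the opening of those
notes was available to us. We therefore cannot compare that argument with ours in
detail, nor exclude an overlap.

\ssec{Conventions and notation}

\sssec{}

Schemes are of finite type over $k$, and $S$ always denotes an affine scheme.
A prestack is a contravariant functor from affine schemes to $\infty$-groupoids.
Limits and colimits of prestacks are computed value by value. We write $\Vect$ for the
DG category of complexes of $k$-vector spaces, and $|-|$ for the colimit of a
simplicial object.

\sssec{} \label{sss:z}

We choose a point $\infty\in X(k)$ and a non-constant element $z$ of the ring
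$A:=\CO(X-\infty)$. Then $z$ has a pole at $\infty$, and the map $z:X-\infty\to \BA^1$
is finite and flat.

\section{Spaces of rational maps and their homology}

\ssec{Homology of prestacks}

\sssec{}

Let $H_\bullet(S)\in \Vect$ be the de Rham homology of $S$, i.e., the compactly
supported cohomology of the dualizing D-module $\omega_S$. For a prestack $\CY$, put
$$H_\bullet(\CY):=\colim_{S\to \CY}\, H_\bullet(S).$$
The category of D-modules $\fD(\CY)$ is the limit of the categories $\fD(S)$ under
$!$-pullback. Hence
\begin{equation} \label{e:adj}
\Hom_{\fD(\CY)}(\omega_\CY,V\otimes \omega_\CY)\simeq \Hom_{\Vect}(H_\bullet(\CY),V),
\qquad V\in \Vect.
\end{equation}
So $H_\bullet(\CY)$ is the homology considered in \cite[Sect.~1.6]{Ga}. Moreover, the
functor $V\mapsto V\otimes \omega_\CY$ is fully faithful exactly when the trace map
$H_\bullet(\CY)\to H_\bullet(\pt)=k$ is an isomorphism. In this case $\CY$ is called
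homologically contractible; for brevity we shall say \emph{acyclic}.

\sssec{}

Call a map $\CE\to \CB$ of set-valued prestacks a \emph{covering} if every
$S\to \CB$ lifts to $\CE$ on each member of some fppf covering family of $S$.
Its \v{C}ech nerve $\CE^{[\bullet]}$ has terms
$\CE^{[p]}=\CE\times_\CB\dots\times_\CB \CE$, with $p+1$ factors.
We shall use the following standard facts.

\begin{itemize}
\item[(H1)] The functor $H_\bullet$ commutes with colimits. We have $H_i=0$ for $i<0$,
and $H_0$ of a connected scheme is $k$. The scheme $\BA^1$ is acyclic.

\item[(H2)] $H_\bullet(\CY_1\times \CY_2)\simeq H_\bullet(\CY_1)\otimes H_\bullet(\CY_2)$.

\item[(H3)] For a covering $\CE\to \CB$, the map
$|H_\bullet(\CE^{[\bullet]})|\to H_\bullet(\CB)$ is an isomorphism.
\end{itemize}

Compatibility with colimits holds by construction, and it reduces the rest of (H1) and
(H2) to the classical case of schemes. For (H3), note that $|\CE^{[\bullet]}|$ is the
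image of $\CE$ in $\CB$, and so has the same fppf sheafification as $\CB$. The functor
$S\mapsto \fD(S)$, with $!$-pullbacks, is an fppf sheaf of categories \cite{GR}.
Hence $\fD(\CB)\to \fD(|\CE^{[\bullet]}|)$ is an equivalence, and \eqref{e:adj} gives (H3).

\sssec{}

Any acyclic prestack can serve as the parameter space of a homotopy, and the two
endpoints are allowed to vary:

\begin{lem} \label{l:homotopy}
Let $h:\CT\times \CY\to \CY'$ and $a,b:\CY\to \CT$ be maps of prestacks, with $\CT$
acyclic. Then $h\circ (a,\id)$ and $h\circ (b,\id)$ induce the same map on homology groups.
\end{lem}

\begin{proof}
By (H2), the projection $\CT\times \CY\to \CY$ is an isomorphism on homology. Both
$(a,\id)$ and $(b,\id)$ are sections of it, so both induce the inverse isomorphism.
\end{proof}

\ssec{Generically defined maps}

\sssec{}

A \emph{domain} over $S$ is an open subset $W\subset S\times X$ that surjects onto $S$.
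Since $S\times X\to S$ is open, surjectivity can be checked on $k$-points. Domains are
stable under base change and under finite intersections.

For a scheme $Y$, let $\Gen(Y)(S)$ be the set of maps $f:W\to Y$ from domains over $S$,
two maps being identified if they agree on a smaller domain. Each $s\in S(k)$ gives a
point $f_s\in Y(K)$. If $U\subset Y$ is open, then by replacing $W$ with $f^{-1}(U)$ we
see that
\begin{equation} \label{e:open}
\Gen(U)(S)=\{f\in \Gen(Y)(S)\ :\ f_s\in U(K) \text{ for all } s\in S(k)\}.
\end{equation}

\sssec{} \label{sss:dense}

The map $S\times X\to S$ is flat with integral fibers, so every associated point of
$S\times X$ is the generic point of a fiber \cite[Theorem 23.2]{Ma}. Domains are
therefore schematically dense. In particular, if $Y$ is separated, an element of
$\Gen(Y)(S)$ has at most one representative on a given domain.

\ssec{The Ran version}

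\sssec{}

Let $Y$ be separated, and let $\fset$ be the category of non-empty finite sets and
surjections. For $I\in \fset$, let $\CM_I(S)$ be the set of pairs $(x,f)$, where
$x:I\to X(S)$ and $f$ is a map to $Y$ from the complement in $S\times X$ of the graphs
of the $x(i)$. The definition of \cite{Ga} is
$$\CM=\RatRan:=\colim_{I\in \fset^{op}}\, \CM_I.$$
For $Y=\pt$ this is the Ran space $\Ran X=\colim X^I$.

\sssec{} \label{sss:points}

As noted in \cite{Ga} and \cite{Bar}, such colimits are set-valued. Indeed, $\CM(S)$ is
the classifying space of the category of triples $(I,x,f)$. This category is a disjoint
union indexed by the pairs $(\ox,f)$, where $\ox\subset X(S)$ is the image of $x$. Each
piece has an initial object, given by $I=\ox$.

Thus $(\Ran X)(S)$ is the set of non-empty finite subsets $\ox\subset X(S)$. Write
$\Gamma_{\ox}\subset S\times X$ for the union of the corresponding graphs.
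By Sect.~\ref{sss:dense},
$$\CM\subset \Ran X\times \Gen(Y)$$
is the subfunctor of pairs $(\ox,f)$ such that $f$ has a representative on
$S\times X-\Gamma_{\ox}$. This condition persists when $\ox$ is enlarged.

\ssec{Statement of the results}

Theorem \ref{t:preview} is the combination of the next two assertions, which are proved
in Sects.~\ref{s:forget} and \ref{s:main}, respectively.

\begin{prop} \label{p:forget}
For any separated scheme $Y$, the forgetful map $\RatRan\to \Gen(Y)$ induces an
isomorphism on homology.
\end{prop}

\begin{thm} \label{t:gen}
If $Y$ is connected and Zariski-locally isomorphic to open subsets of $\BA^n$, then
$\Gen(Y)$ is acyclic.
\end{thm}

\section{Forgetting the finite set} \label{s:forget}

\ssec{The first homotopy}

We need two lemmas. The first is proved in Sect.~\ref{ss:cover}, and the second in the
Appendix.

\begin{lem} \label{l:cover}
The map $\CM\to \Gen(Y)$ is a covering.
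\end{lem}

\begin{lem}[Beilinson--Drinfeld] \label{l:Ran}
The prestack $\Ran X$ is acyclic.
\end{lem}

\sssec{Proof of Proposition \ref{p:forget}}

Let $\CM^{[\bullet]}$ be the \v{C}ech nerve of $\CM\to \Gen(Y)$. By
Sect.~\ref{sss:points}, a point of $\CM^{[p]}$ is a tuple $(\ox_0,\dots,\ox_p;f)$ such
that each $(\ox_i,f)$ lies in $\CM$. Consider the diagonal $\delta:\CM\to \CM^{[p]}$ and
the map
$$u:\CM^{[p]}\to \CM,\qquad (\ox_0,\dots,\ox_p;f)\mapsto (\ox_0\cup\dots\cup \ox_p,f).$$
We have $u\circ \delta=\id$. To handle the other composition, define
$h:(\Ran X)^{p+1}\times \CM^{[p]}\to \CM^{[p]}$ by
$$h\bigl((\oy_0,\dots,\oy_p),(\ox_0,\dots,\ox_p;f)\bigr)
=(\ox_0\cup \oy_0,\dots,\ox_p\cup \oy_p;f).$$
Substituting $\oy_i=\ox_i$ gives the identity. Substituting
$\oy_i=\ox_0\cup\dots\cup \ox_p$ gives $\delta\circ u$. The prestack $(\Ran X)^{p+1}$ is
acyclic by Lemma \ref{l:Ran} and (H2). So, by Lemma \ref{l:homotopy}, $\delta$ and $u$
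are mutually inverse on homology.

As $p$ varies, the diagonals form a map from the constant simplicial object $\CM$ to
$\CM^{[\bullet]}$. Hence the first arrow in
$$H_\bullet(\CM)\to |H_\bullet(\CM^{[\bullet]})|\to H_\bullet(\Gen(Y))$$
is an isomorphism. So is the second, by Lemma \ref{l:cover} and (H3). \qed

\ssec{Proof of Lemma \ref{l:cover}} \label{ss:cover}

Let $W$ be a domain over $S$, and $Z$ its reduced complement. It suffices to show that,
fppf-locally on $S$, the set $Z$ is contained in a finite union of graphs.

\sssec{}

We work near a point $s\in S(k)$. The assertion does not involve the choices of
Sect.~\ref{sss:z}, so we may make them in such a way that $(s,\infty)\in W$. After
shrinking $S$, we have $Z\subset S\times (X-\infty)$. Then $Z$ is both affine and proper
over $S$, hence finite. Therefore $q(z)$ vanishes on $Z$ for some monic polynomial $q$
of positive degree with coefficients in $\CO(S)$.

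The subscheme $D:=\{q(z)=0\}\subset S\times (X-\infty)$ contains $Z$. It is finite and
flat over $\{q=0\}\subset S\times \BA^1$, and hence over $S$. So $D$ is a relative
effective Cartier divisor in $S\times X$, of some constant degree $m>0$.

\sssec{}

After the faithfully flat base change $D\to S$, the divisor $D$ acquires a section.
Subtracting the graph of this section leaves a relative effective Cartier divisor of
degree $m-1$ (see \cite[Sects.~1.2--1.3]{KM}). After $m$ such steps, $D$ is a sum of
graphs. \qed

\section{Proof of the main theorem} \label{s:main}

\ssec{The second homotopy}

\begin{prop} \label{p:open}
For every non-empty open subset $U\subset \BA^n$, the prestack $\Gen(U)$ is acyclic.
\end{prop}

For $N\geq 1$, let $\CF_N\subset \Gen(U)$ be the subfunctor of those $f$ such that
$z^{-N}f_s\in K^n$ vanishes at $\infty$ for every $s\in S(k)$. We have
$\CF_N\subset \CF_{N+1}$. We shall show that these subfunctors exhaust $\Gen(U)$, and
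that each of them contracts inside $\Gen(U)$.

\sssec{Step 1}

Let $f:W\to U$ represent an $S$-point of $\Gen(U)$. We may assume that
$W\subset S\times (X-\infty)$. Cover $W$ by finitely many basic open subsets
$\{b\neq 0\}$, on each of which $f=a/b$ with $a\in \CO(S)\otimes A^n$ and
$b\in \CO(S)\otimes A$.

For every $s\in S(k)$, one of these fractions has $b_s\neq 0$, and then $f_s=a_s/b_s$.
The numerator $a_s$ lies in a finite-dimensional subspace of $A^n$ that does not depend
on $s$. The function $1/b_s$ is regular at $\infty$, because a non-zero element of $A$
either is constant or has a pole there. So the order of the pole of $f_s$ at $\infty$ is
bounded independently of $s$. This proves that
\begin{equation} \label{e:union}
\Gen(U)=\colim_N\, \CF_N.
\end{equation}

\sssec{Step 2}

Choose a non-zero polynomial $P$ that vanishes on $\BA^n-U$. Write $P=P_0+\dots+P_d$ as
a sum of homogeneous components, with $P_d\neq 0$, and choose $v\in k^n$ with
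$P_d(v)\neq 0$. Define
$$h:\BA^1\times \CF_N\to \Gen(\BA^n),\qquad h(t,f)=(1-t)\cdot f+t\cdot z^N\cdot v.$$

We claim that $h$ lands in $\Gen(U)$. By \eqref{e:open}, it is enough to check that
$g:=h(t,f)$ lies in $U(K)$ for $t\in k$ and $f\in \CF_N(k)$. If $t=0$, then $g=f$.
If $t\neq 0$, then $z^{-N}g$ is regular at $\infty$ with value $tv$. Hence
$$z^{-Nd}\cdot P(g)=\sum_{j=0}^d z^{-N(d-j)}\cdot P_j(z^{-N}g)$$
is regular at $\infty$ with value $t^dP_d(v)\neq 0$. So $P(g)\neq 0$ in $K$, and the
claim follows.

\sssec{Step 3}

At $t=0$ the map $h$ is the inclusion $\CF_N\hookrightarrow \Gen(U)$, and at $t=1$ it
factors through $\pt$. By Lemma \ref{l:homotopy}, the inclusion is therefore zero on the
reduced homology groups
$$\widetilde{H}_i(-):=\ker\bigl(H_i(-)\to H_i(\pt)\bigr).$$
On the other hand, \eqref{e:union} and (H1) give
$\widetilde{H}_i(\Gen(U))=\colim_N \widetilde{H}_i(\CF_N)$. Hence
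$\widetilde{H}_i(\Gen(U))=0$ for all $i$. As $\Gen(U)$ has a $k$-point, it is acyclic.
\qed

\ssec{Gluing the charts}

\begin{lem} \label{l:glue}
Let $Y$ be an irreducible scheme, covered by non-empty open subsets $U_\alpha$,
$\alpha\in \Lambda$. Suppose that $\Gen(U)$ is acyclic for every non-empty open subset
$U$ of every $U_\alpha$. Then $\Gen(Y)$ is acyclic.
\end{lem}

\begin{proof}
The map $\CE:=\bigsqcup_\alpha \Gen(U_\alpha)\to \Gen(Y)$ is a covering. Indeed, given
$f:W\to Y$, the images of the sets $f^{-1}(U_\alpha)$ form an open cover of $S$, and $f$
lifts over each of them. By \eqref{e:open},
$$\CE^{[p]}=\bigsqcup_{(\alpha_0,\dots,\alpha_p)\in \Lambda^{p+1}}
\Gen(U_{\alpha_0}\cap\dots\cap U_{\alpha_p}).$$
All these intersections are non-empty, so every term of the disjoint union is acyclic.
Thus the projection from $\CE^{[\bullet]}$ to the simplicial set $\Lambda^{\bullet+1}$
is a homology isomorphism in each simplicial degree. This simplicial set is
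contractible, being the \v{C}ech nerve of $\Lambda\to \pt$. Now apply (H3).
\end{proof}

\sssec{End of the proof}

A scheme $Y$ as in Theorem \ref{t:gen} is smooth and connected, hence irreducible.
By Proposition \ref{p:open}, its charts satisfy the hypothesis of Lemma \ref{l:glue}.
This proves Theorem \ref{t:gen}. Together with Proposition \ref{p:forget}, it proves
Theorem \ref{t:preview}. \qed

\section{An application to smooth rational targets}

Nothing in this section is used in the proof of Theorem \ref{t:preview}.

\ssec{Retracts in place of charts}

\sssec{}

An irreducible variety is \emph{retract rational} if some non-empty open subset of it is
a retract of an open subset of an affine space. Rational varieties have this property.
We quote \cite[Theorem 1.8]{Ban}:

\begin{thm}[Banecki] \label{t:Banecki}
Let $Y$ be a smooth quasi-projective retract rational variety over $k$. Then every point
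of $Y$ has an open neighborhood $V$ for which there exist an open subset
$U\subset \BA^m$ and maps $i:V\to U$ and $r:U\to V$ with $r\circ i=\id_V$.
\end{thm}

The following consequence contains \cite[Conjecture 1.8.6]{Ga}, which is the case when
$Y$ is affine and birational to $\BA^n$.

\begin{cor} \label{c:conj}
For $Y$ as in Theorem \ref{t:Banecki}, the prestack $\RatRan$ is homologically
contractible.
\end{cor}

\begin{proof}
A non-empty open subset $V'\subset V$ is a retract of the open subset
$r^{-1}(V')\subset \BA^m$. So $\Gen(V')$ is a retract of $\Gen(r^{-1}(V'))$, and it is
acyclic by Proposition \ref{p:open}. Now apply Lemma \ref{l:glue} and
Proposition \ref{p:forget}.
\end{proof}

\begin{remark}
The additional geometry in Corollary \ref{c:conj} is entirely Banecki's. Also, the
bibliography of \cite{Be} lists a 2026 manuscript of Beraldo, \emph{A homotopical
Graber--Harris--Starr theorem}. We have not seen it, and its title suggests that it may
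contain related or stronger results. We make no claim of priority for the corollary.
\end{remark}

\section{Appendix: the homology of the Ran space}

We prove Lemma \ref{l:Ran}. Put $R:=\Ran X$. The schemes $X^I$ and the category $\fset$
are connected, so $H_0(R)=k$ by (H1). Let $m>0$, and assume inductively that $H_i(R)=0$
for $0<i<m$.

By (H2), the two projections identify $H_m(R\times R)$ with $H_m(R)\oplus H_m(R)$.
Hence, on $H_m$, the diagonal $R\to R\times R$ induces the sum of the maps induced by
$\ox\mapsto (\ox,\{\infty\})$ and $\ox\mapsto (\{\infty\},\ox)$. Compose with the union
map $R\times R\to R$. Since $\ox\cup \ox=\ox$, we obtain
$$\id=2e \quad\text{on } H_m(R),$$
where $e$ is induced by $\ox\mapsto \ox\cup\{\infty\}$. But $e^2=e$, so multiplying by
$e$ gives $e=2e$. Thus $e=0$, and therefore $H_m(R)=0$. \qed

\end{document}
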